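\documentclass{llncs}
\usepackage{times,amsmath,amssymb,algorithm,algorithmic,hyperref}

\title{Space-Efficient Path-Reporting Distance Oracles\\ from a Single Ball-Growing Procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Elkin, Neiman and Wulff-Nilsen constructed path-reporting distance oracles with
$o(n\log n)$ words, and distance labels with $o(\log n)$ words per vertex. We
derive both results from one short ball-growing argument, which uses neither
the Thorup--Zwick oracle nor any earlier cover theorem. The bounds also
improve: for weighted graphs of polynomial diameter, $O(k)$ words at every
vertex suffice to report paths of stretch $O(kn^{1/k})$.
\end{abstract}

\section{Introduction}

\subsection{Distance Oracles}
Let $G$ be an undirected graph with $n$ vertices and $m$ edges. A \emph{distance
oracle} with \emph{stretch} $\alpha$ answers a query $u,v$ with a number
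$\tilde d$ such that $d_G(u,v)\le\tilde d\le\alpha\cdot d_G(u,v)$. If an
additive error $\alpha'$ is allowed as well, the stretch is written
$(\alpha,\alpha')$. The oracle is \emph{path-reporting} if it also outputs a
$u$--$v$ path of length at most $\tilde d$.

The oracle of Thorup and Zwick \cite{TZ05} reports paths, but its size
$O(kn^{1+1/k})$ never drops below order $n\log n$. Elkin, Neiman and
Wulff-Nilsen \cite{ENW16} were the first to report paths with less space. For
unweighted graphs and integers $k,p,t\ge1$, they obtained stretch
$(O(tkn^{1/k}),O(pkn^{1/k}))$ with $O(kn+tn^{1+1/t}/p)$ words. Their proof
combines a sparse cover, a hitting set, tree separators and a pruned
Thorup--Zwick oracle. A query finds a skeleton of a path and then fills its
gaps.

\subsection{Distance Labeling}
A \emph{distance labeling scheme} \cite{P00a} splits the oracle into one label
per vertex, and computes $\tilde d$ from the labels of $u$ and $v$ only. For
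weighted graphs of diameter $\Delta$, a second construction in \cite{ENW16}
gives labels of $O(t\log_n\Delta)$ words and stretch
$O(\sqrt t\,n^{2/\sqrt t})$. Together, these labels also form a path-reporting
oracle.

\subsection{Labeled Routing}
In \emph{labeled routing} \cite{PU89}, each vertex on the way forwards a message
using its own table and a header that carries the destination's label. The
labels of \cite{ENW16} extend to this setting by running a routing scheme for
trees inside each cluster.

\subsection{Our Results}
We give one construction that replaces both constructions of \cite{ENW16}. For
every integer $k\ge1$, it has stretch $O(kn^{1/k})$, stores
$O(k+k\log_n\Delta)$ words at each vertex, and reports paths
(Theorem~\ref{thm:label}). On unweighted graphs it is an oracle of size $O(kn)$
with the same, purely multiplicative, stretch (Theorem~\ref{thm:oracle}).

Corollaries~\ref{cor:label} and~\ref{cor:oracle} recover the labeling theorem
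and the two oracle theorems of \cite{ENW16} for all parameter values, including
their query and construction times. The only result imported for these proofs
is static hashing.

\subsection{Overview of Techniques}
As in the labeling scheme of \cite{ENW16}, we build a sparse cover for each of
about $k$ distance scales, and answer a query inside a single cluster. In
\cite{ENW16} a vertex may lie in $2k$ clusters at every scale, which costs $k^2$
words. The pruned Thorup--Zwick oracle is their way around this cost.

We show that the cost need not arise: the $k$ covers can be chosen so that each
vertex lies in $O(k)$ clusters \emph{in total}. We grow a ball until its outer
shell is light compared with its core, output it, and delete the core. The
shell vertices will be clustered again, so we multiply their weights by
$\lambda=n^{\Theta(1/k)}$. The weights are kept from one scale to the next. The
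total weight at most doubles per scale, so it stays polynomial in $n$. This one
fact bounds the radii of the balls and the number of shells containing any
vertex.

\subsection{Related Work}
Ball growing goes back to Awerbuch \cite{A85}. Its use for covers, including
covers of small \emph{average} overlap, is due to Awerbuch and Peleg
\cite{AP90}; see also Cohen \cite{C93}. Filtser \cite[Lemma~16]{F21} gives a
randomized version with constant expected overlap. Our reweighting is an
instance of the multiplicative weights method \cite{AHK12}, which Filtser and Le
\cite{FL21} use to penalize points with many copies in clan embeddings. The
query algorithm is that of the labeling scheme in \cite{ENW16}. Our contribution
is to reweight inside the ball-growing loop and across scales, and to observe
that nothing else is then needed.

The shortest earlier route that we know to oracles of size $o(n\log n)$ is the
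unweighted construction of Neiman and Shabat \cite{NS24}. It partitions a BFS
tree into pieces, contracts them, builds the Thorup--Zwick oracle on the
contracted graph, and lifts the reported paths back. It thus contains the
Thorup--Zwick construction and its analysis, and it does not bound the space of
an individual vertex. Our proof has no contraction and no inner oracle, and it
yields the labels as well.

When only the total size matters, better tradeoffs than ours are known
\cite{EP15,ES23,NS24,CZ24}, and we do not improve on them. Bartal, Fandina and
Neiman \cite{BFN19} cover any metric by $k$ trees with a stretch comparable to
ours, but their trees are not subgraphs and so do not provide paths. Spanning
tree covers are constructed in \cite{ACEFN20,ES26}, with $\Omega(\log n)$ trees.
The routing tables of \cite{FL21} have constant size in expectation.

\subsection{Organization of the Paper}
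Section~\ref{sec:pre} fixes notation and Section~\ref{sec:cover} constructs the
covers. Section~\ref{sec:label} derives the labels and Section~\ref{sec:oracle}
the oracles. Appendix~\ref{sec:fast} is needed only for the construction time on
weighted graphs. Appendix~\ref{sec:route} treats routing.

\section{Preliminaries}\label{sec:pre}
The graph $G=(V,E)$ is connected, $n\ge2$, and all edges have length at least
$1$. We regard the diameter $\Delta$ as given; any upper bound on it will do.
For a graph $H$, let $B_H(x,r)=\{v: d_H(x,v)\le r\}$. A path $P$ has $|P|$
edges. Logarithms are to base $2$ unless marked otherwise. A word has
$O(\log n)$ bits, and lengths can be added and compared in constant time. Space
bounds are understood to allow $O(1)$ words per vertex, and construction times
to allow $O(m)$ steps.

We use the static dictionary of \cite{FKS84}: $N$ keys of one word each, with
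$O(1)$ words of data per key, can be stored in $O(N)$ words, in $O(N)$ expected
time, so that lookups take $O(1)$ time in the worst case. This is our only use
of randomness.

\begin{definition}
A \emph{cluster} is a set $C\subseteq V$ together with a rooted tree, contained
in $G$, whose vertex set is $C$. The root is called the \emph{center}. A family
of clusters with distinct centers is a \emph{$(\beta,\rho)$-cover} if it has the
following two properties.
\begin{itemize}
\item \emph{Radius:} in each tree, every path from the root has length at most
$\beta\rho$.
\item \emph{Padding:} each $v\in V$ is assigned a cluster
$D(v)\supseteq B_G(v,\rho)$.
\end{itemize}
\end{definition}

\section{Sparse Covers with Small Total Overlap}\label{sec:cover}
Algorithm~\ref{alg:cover} builds several covers, one in each \emph{phase}. It
maintains vertex weights $\mu$, and we write $\mu(S)=\sum_{v\in S}\mu(v)$. The
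set $K$ is the \emph{core} of the cluster $C$. The radius $r$ exists because
balls eventually stop growing. Each iteration deletes its center $x$, so a phase
terminates, its centers are distinct, and its cores partition $V$.

\begin{algorithm}[ht]
\caption{$\texttt{Covers}(G,\lambda,\rho_1,\dots,\rho_s)$}\label{alg:cover}
\begin{algorithmic}[1]
\STATE $\mu(v)\leftarrow1$ for all $v\in V$.
\FOR{$i=1,\dots,s$}
\STATE $H\leftarrow G$; \ $\mathcal C_i\leftarrow\emptyset$.
\WHILE{$H$ has a vertex $x$}
\STATE\label{line:grow} Take the least $r\in\{0,2\rho_i,4\rho_i,\dots\}$ such
that $K=B_H(x,r)$ and $C=B_H(x,r+2\rho_i)$ satisfy
$\mu(C)\le\left(1+\frac1{2\lambda}\right)\mu(K)$.
\STATE Add $C$ to $\mathcal C_i$, with a shortest-path tree of $H[C]$ rooted at
$x$.
\STATE $D_i(v)\leftarrow C$ for each $v\in B_H(x,r+\rho_i)$ whose $D_i(v)$ is
still undefined.
\STATE\label{line:mult} $\mu(v)\leftarrow\lambda\mu(v)$ for each
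$v\in C\setminus K$.
\STATE Delete $K$ from $H$.
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:cover}
Let $\lambda\ge2$ be an integer, $h=\lceil\log_\lambda n\rceil$ and
$\beta=13\lambda\log n$. Given $s\le h$ positive radii $\rho_1,\dots,\rho_s$,
Algorithm~\ref{alg:cover} computes a $(\beta,\rho_i)$-cover $\mathcal C_i$ for
each $i$. Every vertex lies in at most $3h$ clusters of all these covers
together.
\end{theorem}

\begin{proof}
Let $W$ and $W'$ be the total weight before and after a phase. An iteration
increases the total by $(\lambda-1)\mu(C\setminus K)\le\mu(K)/2$. The cores
partition $V$, and a deleted vertex keeps its weight until the phase ends. Hence
$W'-W\le W'/2$, that is, $W'\le2W$. So at all times
\begin{equation}\label{eq:weight}
\mu(V)\le 2^hn\le\min\{\lambda^{2h},\,n^3\},
\end{equation}
where we used $n\le\lambda^h$ and $2^h\le2n\le n^2$.

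\emph{Overlap.} A vertex lies in exactly one core per phase. Each other cluster
that contains it multiplies its weight by $\lambda$, and by \eqref{eq:weight}
this happens at most $2h$ times. The total is at most $s+2h\le3h$.

\emph{Radius.} Suppose line~\ref{line:grow} chooses $r=2j\rho_i$. The $j$
smaller values were rejected, so
$n^3\ge\mu(K)\ge(1+\frac1{2\lambda})^j\ge2^{j/(2\lambda)}$. Thus
$j\le6\lambda\log n$ and $r+2\rho_i\le\beta\rho_i$. Shortest paths in $H$ from
$x$ to vertices of $C$ stay inside $C$, so the tree has the required radius.

\emph{Padding.} Fix $v$ and $i$, let $N=B_G(v,\rho_i)$, and let $\tau$ be the
first iteration of phase $i$ whose core meets $N$. Shortest paths from $v$ to
vertices of $N$ stay inside $N$. So at the start of every iteration up to and
including $\tau$, we have $N\subseteq B_H(v,\rho_i)$. In iteration $\tau$ this
gives $d_H(x,v)\le r+\rho_i$, so $D_i(v)$ is defined in iteration $\tau$ or
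earlier. In the iteration that defines it,
$N\subseteq B_H(v,\rho_i)\subseteq B_H(x,r+2\rho_i)=D_i(v)$. \qed
\end{proof}

\paragraph{Remark:} Without line~\ref{line:mult}, this is the classical
ball-growing procedure, and the clusters of each cover have total size at most
$2n$. That already suffices for the size and stretch of the oracle in
Section~\ref{sec:oracle}. The weights give the bound at every vertex, and with
it the running time.

\section{Small Space Distance Labeling Scheme}\label{sec:label}

\begin{theorem}\label{thm:label}
For every integer $k\ge1$, the weighted graph $G$ has a distance labeling scheme
with stretch $O(kn^{1/k})$ and $O(k+k\log_n\Delta)$ words per vertex. The labels
form a path-reporting oracle that returns a path $P$ in time
$O(|P|+\log(2+k\log_n\Delta))$. They can be constructed in expected time
$O(km(1+k\log_n\Delta))$.
\end{theorem}

\begin{proof}
Set $\lambda=\lceil n^{1/(6k)}\rceil\ge2$, let $h$ and $\beta$ be as in
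Theorem~\ref{thm:cover}, and let $q=\lfloor\log_\lambda\Delta\rfloor+1$. Then
\[
h\le\min\{6k,\lceil\log n\rceil\},\qquad q\le1+6k\log_n\Delta,\qquad
\lambda^q>\Delta .
\]
Since $\lambda^3\le8n^{1/(2k)}$ and
$\log n=2k\log n^{1/(2k)}\le2kn^{1/(2k)}$, we also have
\begin{equation}\label{eq:stretch}
\lambda^3\log n\le16kn^{1/k}.
\end{equation}
Split the radii $\lambda^1,\dots,\lambda^q$ into $\lceil q/h\rceil$ batches of at
most $h$, and apply Theorem~\ref{thm:cover} to each batch. We get a
$(\beta,\lambda^i)$-cover $\mathcal C_i$ for every $1\le i\le q$, and each vertex
lies in at most $3(h+q)$ clusters altogether.

The label of $v$ holds its name and, for each $i$, the center of $D_i(v)$ and a
dictionary. The keys of the dictionary are the centers of the clusters of
$\mathcal C_i$ that contain $v$. With each key we store the parent of $v$ in that
cluster's tree and the number of edges from $v$ to the root. Each batch takes
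$O(h)$ words, so the label has $O(h+q)$ words, as required. No lengths are
stored.

Consider a query $u\ne v$. Call $i\ge1$ \emph{good} if $v\in D_i(u)$, and regard
$0$ as not good. The two labels decide in $O(1)$ time whether $i$ is good, and
$q$ is good by padding. Binary search, keeping a lower end that is not good and
an upper end that is good, finds a good $i$ such that $i-1$ is not good. Then
$d_G(u,v)\ge\lambda^{i-1}$: for $i>1$ this follows from padding, and for $i=1$
it holds for every pair. Let $P$ be the $u$--$v$ path in the tree of $D_i(u)$,
and return $\tilde d=2\beta\lambda^i$. We have
\[
d_G(u,v)\le\mathrm{length}(P)\le\tilde d\le2\beta\lambda\cdot d_G(u,v).
\]
The stretch is thus $26\lambda^2\log n$, which is $O(kn^{1/k})$ by
\eqref{eq:stretch}. To list $P$, start at $u$ and $v$, and repeatedly replace the
vertex with more edges to the root (either one, in a tie) by its parent, until
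the two coincide. Each step takes $O(1)$ time and yields one edge of $P$.

Appendix~\ref{sec:fast} builds the covers in time $O(hqm)$, with the same overlap
bound and with $2\lambda\beta$ in place of $\beta$. The stretch is then
$52\lambda^3\log n$, which \eqref{eq:stretch} still covers. The dictionaries take
$O((h+q)n)$ expected time. \qed
\end{proof}

\begin{corollary}[{\cite[Theorem 2]{ENW16}}]\label{cor:label}
For every $t\ge1$, the weighted graph $G$ has a labeling scheme with stretch
$O(\sqrt t\,n^{2/\sqrt t})$ and $O(t\log_n\Delta)$ words per vertex, built in
expected time $O(tm\log_n\Delta)$. It reports a path $P$ in time $O(|P|)$ plus
$O(\log(t\log_n\Delta))$.
\end{corollary}

\begin{proof}
If $\Delta\ge n^{1/\sqrt t}$, apply Theorem~\ref{thm:label} with
$k=\lceil\sqrt t\rceil$, noting that $k\log_n\Delta\ge1$. Otherwise one tree
suffices. Discard the edges longer than $\Delta$ and take a BFS tree, ignoring
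lengths. Each vertex is at most $\Delta$ edges from the root, so all tree paths
have length at most $2\Delta^2\le2n^{2/\sqrt t}$. Return $2\Delta^2$ and the tree
path. \qed
\end{proof}

\section{Small Space Path-Reporting Distance Oracles}\label{sec:oracle}
For unweighted graphs we keep the same data structure. One batch covers all
scales, and breadth-first search replaces Appendix~\ref{sec:fast}.

\begin{theorem}\label{thm:oracle}
For every integer $k\ge1$, an unweighted graph $G$ has a path-reporting oracle
with stretch $O(kn^{1/k})$ and $O(k)$ words per vertex. It returns a path $P$ in
time $O(|P|)$, and can be constructed in expected time $O(m\min\{k,\log n\})$.
\end{theorem}

\begin{proof}
Use the labels of Section~\ref{sec:label} with $\Delta=n-1$. Then $q\le h$, so
each vertex lies in at most $3h$ clusters and stores $O(h)=O(k)$ words.

In a query, replace the binary search by trying $i=1,2,\dots$ in turn. The first
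good $i$ satisfies $i\le\lambda^{i-1}\le d_G(u,v)\le|P|$, so the search takes
$O(|P|)$ time. The stretch analysis is unchanged.

To execute line~\ref{line:grow}, run a BFS from $x$ in $H$, $2\rho_i$ layers at a
time, keeping the weight of the ball reached so far. The search visits exactly
$C$, and each rejected value of $r$ adds at least one vertex. An iteration
therefore costs $O(\sum_{v\in C}\deg_G(v))$. By the overlap bound the total is
$O(hm)$, and the dictionaries add $O(hn)$ in expectation. \qed
\end{proof}

\begin{corollary}[{\cite[Theorems 3 and 4]{ENW16}}]\label{cor:oracle}
Let $G$ be unweighted, let $k,p,t\ge1$ be integers, and let $\epsilon>0$. There
are path-reporting oracles, returning a path $P$ in time $O(|P|)$, with
\begin{enumerate}
\item stretch $(O(tkn^{1/k}),O(pkn^{1/k}))$, size $O(kn+tn^{1+1/t}/p)$ and
expected construction time $O(tmn^{1/t})$;
\item stretch $O(kn^{1/k}(k+n^{\epsilon/k}))$ and size $O(kn/\epsilon)$.
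\end{enumerate}
\end{corollary}

\begin{proof}
The oracle of Theorem~\ref{thm:oracle} satisfies the first item, because
$\log n\le tn^{1/t}$. It also satisfies the second when $\epsilon\le1$. When
$\epsilon>1$, use it with parameter $k'=\lceil k/\epsilon\rceil$, for which
$k'n^{1/k'}\le kn^{\epsilon/k}$. \qed
\end{proof}

\section{Conclusions}
Bounding the overlap over all scales at once lets a single family of covers
serve as both the oracle and the labeling scheme of \cite{ENW16}. With $t$ words
per vertex and polynomial diameter, the exponent of $n$ in the stretch of the
labels drops from $2/\sqrt t$ to $1/t$. As in \cite{ENW16}, the label size grows
with $\log_n\Delta$. It would be interesting to remove this dependence by an
equally short argument.

\appendix

\section{Fast Construction of the Covers}\label{sec:fast}
On weighted graphs, Dijkstra's algorithm can replace the BFS of
Section~\ref{sec:oracle}, but a general priority queue costs a logarithmic
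factor. We avoid it by rounding, so that each phase sees few distinct lengths.
The notation is that of Section~\ref{sec:label}.

Obtain $G_i$ from $G$ by discarding the edges longer than $\lambda^i$ and
rounding every other length up to the nearest member of
$\{\lambda^a:\max(0,i-h)\le a\le i\}$. This set has at most
$\sigma=\min(h,q)+1$ members. A length $\ell\ge1$ becomes at most
$\lambda\ell+\lambda^{i-h}\le\lambda\ell+\lambda^i/n$. A shortest path has fewer
than $n$ edges, and therefore
\[
B_G(v,\lambda^i)\subseteq B_{G_i}(v,2\lambda^{i+1}).
\]
Run the phase for scale $i$ on $G_i$, with radius $2\lambda^{i+1}$. The proof of
Theorem~\ref{thm:cover} uses neither connectivity nor the fact that different
phases have the same edges, so it applies unchanged. Restoring the original
lengths only shortens the trees. Hence $\mathcal C_i$ is a
$(2\lambda\beta,\lambda^i)$-cover of $G$, and each vertex still lies in at most
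$3(h+q)$ clusters.

Following \cite{OMSW10}, implement Dijkstra's algorithm with one FIFO queue per
length. When $y$ is settled at distance $d$, then for each edge $yz$ of $H$, of
length $\ell$, append the entry $(d+\ell,z,y)$ to the queue for $\ell$. Vertices
are settled in order of distance, so every queue is sorted by its first
coordinate. The smallest entry is thus found among the heads in $O(\sigma)$ time,
and it is discarded if $z$ is already settled. Pause to test the condition of
line~\ref{line:grow} whenever no entry of value at most $r+2\rho_i$ remains. At
that point the settled set is exactly $B_H(x,r+2\rho_i)$.

As in Section~\ref{sec:oracle}, only the vertices of $C$ are settled, and each
rejected $r$ adds at least one of them. An iteration therefore costs
$O(\sigma\sum_{v\in C}\deg_G(v))$. Forming $G_i$ costs $O(\sigma m)$ per phase.
The total is $O(\sigma(h+q)m)=O(hqm)$.

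\section{Routing}\label{sec:route}
Suppose that rooted trees admit routing with addresses of $a\ge1$ words, tables
of $b\ge1$ words, and routes of length at most $\gamma$ times the radius of the
tree. Apply this scheme to every cluster of Section~\ref{sec:label}. The label of
$v$ lists, for each $i$, the center of $D_i(v)$ and the address of $v$ in that
tree. The table of $u$ holds its tree table for each cluster containing $u$,
keyed by scale and center.

From its table and the label of $v$, the sender $u$ finds the least $i$ with
$u\in D_i(v)$. It writes $i$ in the header, and the message travels in the tree
of $D_i(v)$. As before, $d_G(u,v)\ge\lambda^{i-1}$, and the route has length at
most $\gamma\beta\lambda^i$. We obtain stretch $O(\gamma kn^{1/k})$, labels of
$O(a(1+k\log_n\Delta))$ words, and tables of $O(b(k+k\log_n\Delta))$ words.

The tree scheme used in \cite[Theorem 6]{ENW16} is applied there with $a,b=O(1)$
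and $\gamma=O(\log n)$. With the same scheme and polynomial $\Delta$, our labels
and tables have $O(k)$ words and the stretch is $O(kn^{1/k}\log n)$. In
\cite[Theorem 5]{ENW16} the tables have $O(k^2)$ words and the stretch is
$O(kn^{2/k}\log n)$.

\end{document}
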